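\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof for a compressible fluid-particle model]
{A short proof of global existence and decay for a compressible fluid-particle model with density-dependent friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

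\begin{abstract}
We study the compressible Navier--Stokes--Vlasov--Fokker--Planck system in $\R^3$ with a friction force proportional to the fluid density. Li, Ni and Wu showed that small $H^2$ perturbations of equilibrium generate global strong solutions, and that for integrable data these solutions and their gradients decay at the rates of the heat equation. We give a short, self-contained proof. The friction is written as a flux in the velocity variable, and both results then follow from one differential inequality for a single Fourier mode. The smallness threshold does not depend on the $L^1$ norm of the data. A few more lines give the rate $(1+t)^{-7/4}$ for second derivatives, and exponential decay in a periodic domain.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fluid-particle models}
A cloud of particles carried by a viscous gas can be described by the distribution $F(t,x,v)\ge0$ of the particles, together with the density $n(t,x)$ and the velocity $u(t,x)$ of the gas. The two phases exchange momentum through friction. If the friction is proportional to $n$ and the particles also undergo Brownian motion, one obtains
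\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+n\dv_v[(u-v)F-\nabla_vF]=0,\\
&\partial_tn+\dv(nu)=0,\\
&\partial_t(nu)+\dv(nu\otimes u)+\nabla P(n)-\mu\Delta u=-n\int_{\R^3}(u-v)F\dd v.
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, $\mu>0$, and $P$ is smooth on $(0,\infty)$ with $P'>0$.

Baranger and Desvillettes \cite{BD} solved the version without viscosity and Brownian motion locally in time. The Fokker--Planck term was added in \cite{CGL}. For \eqref{model} itself, Li, Mu and Wang \cite{LMW} constructed global solutions near equilibrium in $H^4$. Li, Ni and Wu \cite{LNWu} lowered the regularity to $H^2$ and obtained the decay rates of the heat equation for the solution and its gradient. Our purpose is to give a simpler proof of their results.

\subsection{Brief review of related results}
Most of the literature treats a friction force that does not depend on $n$. For incompressible fluids, solutions near a Maxwellian were constructed by Goudon, He, Moussa and Zhang \cite{GHMZ} with viscosity, and by Carrillo, Duan and Moussa \cite{CDM} without it. Ni \cite{Ni} recently revisited the inviscid problem with a compensating function in Fourier space.

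For compressible fluids, Mellet and Vasseur \cite{MV} constructed weak solutions, and classical solutions near equilibrium were obtained in \cite{CKL,DL}. Li and Shou \cite{LS} have reached critical Besov spaces, with optimal decay rates, by Littlewood--Paley analysis and nonlinear changes of unknown.

For the density-dependent model \eqref{model}, the closest work after \cite{LNWu} is that of Li, Ni and Wang \cite{LNWa}, who prove $H^3$ estimates uniform in $\mu$. Both papers use a macro-micro decomposition and a hierarchy of mixed $x$-$v$ derivative estimates. Both derive decay from Duhamel's formula and separate high-frequency functionals, first at a slower rate and then at the optimal one. The proof below needs none of these steps.

\subsection{Results and strategy of the proofs}
Let $M=(2\pi)^{-3/2}\exp(-|v|^2/2)$, and write $F=M+\sqrt Mf$, $n=1+\rho$ and $U=(f,\rho,u)$. Then \eqref{model} becomes
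\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla_xf=n\Big(\mathcal Lf-u\cdot\nabla_vf+\frac12u\cdot vf+u\cdot v\sqrt M\Big),\\
&\partial_t\rho+\dv(nu)=0,\\
&\partial_tu+u\cdot\nabla u+\frac{P'(n)}{n}\nabla\rho-\frac\mu n\Delta u=b-u-au,\\
&U|_{t=0}=U_0=(f_0,\rho_0,u_0),
\end{aligned}\right.
\end{equation}
where
\[
\mathcal L=\Delta_v-\frac{|v|^2}4+\frac32,\qquad a=\int_{\R^3}\sqrt Mf\dd v,\qquad b=\int_{\R^3}v\sqrt Mf\dd v.
\]
A \emph{strong solution} on $[0,T]$ is a distributional solution with $f\in C([0,T];H^2_{x,v})$, $\rho,u\in C([0,T];H^2)$ and $n>0$. We use the norms
\[
\|U\|_{\cH^m}=\|f\|_{L^2_v(H^m_x)}+\|(\rho,u)\|_{H^m},\qquad
\|U\|_{\cZ_p}=\|f\|_{L^2_v(L^p_x)}+\|(\rho,u)\|_{L^p}.
\]
The next two statements contain Theorems 1.1 and 1.2 of \cite{LNWu}.

\begin{thm}\label{T1}
There are $\varepsilon_0,C>0$, depending only on $\mu$ and $P$, with the following property. Let $f_0\in H^2_{x,v}$ and $\rho_0,u_0\in H^2$ satisfy $M+\sqrt Mf_0\ge0$ and $\|U_0\|_{\cH^2}\le\varepsilon_0$. Then \eqref{sys} has a unique global strong solution. It satisfies $M+\sqrt Mf\ge0$ and
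\begin{equation}\label{bound}
\sup_{t\ge0}\big\{\|f(t)\|_{H^2_{x,v}}+\|(\rho,u)(t)\|_{H^2}\big\}\le C\big(\|f_0\|_{H^2_{x,v}}+\|(\rho_0,u_0)\|_{H^2}\big).
\end{equation}
\end{thm}

\begin{thm}\label{T2}
Suppose in addition that $K_0:=\|U_0\|_{\cH^2}^2+\|U_0\|_{\cZ_1}^2$ is finite. Then, for all $t\ge0$ and with $C$ depending only on $\mu$ and $P$,
\begin{align}
\|U(t)\|_{\cH^2}&\le CK_0^{1/2}(1+t)^{-3/4},\label{d0}\\
\|\nabla_xU(t)\|_{\cH^1}&\le CK_0^{1/2}(1+t)^{-5/4},\label{d1}\\
\|U(t)\|_{\cZ_p}&\le CK_0^{1/2}(1+t)^{-\min\{\frac32(1-\frac1p),\,\frac54\}},\qquad 2\le p\le\infty.\label{dp}
\end{align}
\end{thm}

\begin{rem}
The velocity derivatives of $f_0$ need not be small. Also, $\varepsilon_0$ does not depend on $\|U_0\|_{\cZ_1}$, whereas the argument in \cite[Section 5]{LNWu} uses the smallness of $\|U_0\|_{\cZ_1}\|U_0\|_{\cZ_2}$.
\end{rem}

For second derivatives, \eqref{d1} gives the rate $5/4$, as in \cite{LNWu,LNWa}. The heat equation rate, which was left open in \cite{LNWu}, follows from the same estimates.

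\begin{thm}\label{T3}
Under the hypotheses of Theorem \ref{T2} there is $C_*=C_*(\mu,P,K_0)$ such that
\[
\|\nabla_x^2U(t)\|_{\cZ_2}\le C_*(1+t)^{-7/4},\qquad
\|U(t)\|_{\cZ_p}\le C_*(1+t)^{-\frac32(1-\frac1p)},\quad 2\le p\le\infty.
\]
\end{thm}

The proofs rest on four observations.
\begin{enumerate}
\item The linear friction dissipates exactly the square of $W=(\nabla_v+\frac v2)f-u\sqrt M$. The whole kinetic nonlinearity, including the term $\rho\mathcal Lf$ that causes the main difficulty in \cite{LNWu}, is the velocity divergence of one quadratic flux $G$. Its effect on the energy is $\langle G,W\rangle$, which the dissipation absorbs.
\item Viscosity already damps $\nabla b=\nabla(b-u)+\nabla u$, so no evolution equation for second moments is needed. One inequality for a Fourier mode (Lemma \ref{Lmode}) then does all the work. Its integral in the frequency $k$ gives the energy estimates, and its supremum over $|k|\le1$ gives the decay.
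\item The bound for that supremum is sublinear in the supremum itself. It therefore closes with no smallness in $L^1$ and no preliminary decay rate.
\item Velocity derivatives play no part in the nonlinear argument. They are recovered afterwards from one linear estimate for $\Delta_vf$.
\end{enumerate}

Several ingredients are known. The dissipation appears as a square in \cite{GHMZ}, and the notation $A^*A$ is that of \cite{Vil}. Lyapunov functionals for Fourier modes go back to Kawashima \cite{Kaw}; they are used for the linearized problem in \cite{CDM,LNWu} and for kinetic equations in \cite{BDMMS}. For the incompressible model with constant friction coefficient, Ni \cite{Ni} integrates such an inequality against Sobolev weights and avoids mixed derivatives. He also derives decay of gradients from an inequality like \eqref{Ej}, by an argument that goes back to \cite{Dec}. Section \ref{S4} uses the method of Nash \cite{Nash} and Schonbek \cite{Sch}, and the idea of propagating a large low-frequency norm is found in \cite{GW,XX}. Our contribution is to arrange the density-dependent problem so that these tools suffice. We use no result from the works on \eqref{model}, and we include the construction of the solution, its uniqueness and its positivity.

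Section \ref{S2} fixes notation and rewrites the system. Theorem \ref{T1} is proved in Section \ref{S3}, and Theorems \ref{T2} and \ref{T3} in Sections \ref{S4} and \ref{S5}. Section \ref{S6} treats the torus. Two standard lemmas are proved in the Appendix.

\section{Preliminaries}\label{S2}

\subsection{Notations}
Unless stated otherwise, the positive constants $c,C$ and those implied by $\lesssim$ and $\sim$ depend only on $\mu$ and $P$. We put $\gamma=P'(1)$ and $e=\sqrt M$. The symbols $\nabla$ and $\partial^\alpha$ denote derivatives in $x$, and $\hat g(k)$ is the unitary Fourier transform in $x$.

The inner product of $L^2_v$ is $\langle\cdot,\cdot\rangle$. We write $|\cdot|$ both for the Euclidean norm and for the norm of $L^2_v$, and $\|\cdot\|$ for the norm of $L^2_x$ or $L^2_{x,v}$. For functions of $(x,v)$, the spaces $L^p$ and $H^m$ are spaces in $x$ with values in $L^2_v$. For $j=0,1,2$ let
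\[
w_j=|k|^{2j}+|k|^4,\qquad [g]_j^2=\int w_j|\hat g|^2\dd k=\|\nabla^jg\|^2+\|\nabla^2g\|^2.
\]
Thus $[g]_0\sim\|g\|_{H^2}$ and $[g]_1\sim\|\nabla g\|_{H^1}$. Finally, $V$ is the space of functions $g(x,v)$ with
\[
\|g\|_\nu^2:=\|\nabla_vg\|^2+\|vg\|^2+\|g\|^2<\infty,
\]
and $V\subset L^2_{x,v}\subset V'$ is the associated Hilbert triple.

\subsection{The Fokker--Planck operator}
Let $A=\nabla_v+\frac v2$ and $A^*=-\nabla_v+\frac v2$. Then $\mathcal L=-A^*\cdot A$ and $\|g\|_\nu\sim\|Ag\|+\|g\|$. Moreover,
\begin{equation}\label{ladder}
Ae=0,\qquad A^*e=ve,\qquad A_l(v_je)=\delta_{lj}e,\qquad A_l^*(v_je)=(v_lv_j-\delta_{lj})e.
\end{equation}
The Hermite functions, which span the same space as the functions $v^\beta e$, form an orthogonal eigenbasis of $A^*\cdot A$. The eigenvalues are $0,1,2,\dots$, and the kernel is spanned by $e$.

Define
\[
W=Af-ue,\qquad G=nuf-\rho W,\qquad Q=\rho u.
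\]
By \eqref{ladder} and the spectral gap,
\begin{gather}
\langle W,e\rangle=b-u,\qquad \langle W_l,v_je\rangle=\langle f,v_lv_je\rangle-\delta_{lj}a,\label{mom}\\
|b|\le|Af|\le|u|+|W|,\qquad |f|^2\le|a|^2+|Af|^2.\label{gap}
\end{gather}
Since $W-G=n(Af-ue-uf)$ and $\langle W-G,e\rangle=n(b-u-au)$, the system \eqref{sys} is the same as
\begin{equation}\label{flux}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla f=-A^*\cdot(W-G),\\
&\partial_t\rho+\dv u=-\dv Q,\\
&\partial_tu+\gamma\nabla\rho-\mu\Delta u=\langle W-G,e\rangle+S,
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{S}
S=-u\cdot\nabla u-\Big(\frac{P'(n)}n-\gamma\Big)\nabla\rho-\frac{\mu\rho}n\Delta u-\rho(b-u-au).
\end{equation}

\section{Global existence of strong solutions}\label{S3}

\subsection{A priori estimates}\label{S31}
We work with Friedrichs--Galerkin approximations, for which every computation below is legitimate. For $N\ge1$, let $\Pi_N$ cut off the frequencies $|k|>N$ and, on the first component, also project orthogonally onto $\operatorname{span}\{v^\beta e:|\beta|\le N\}$. Write \eqref{flux} as $\partial_tU=\mathcal F(U)$ and consider
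\[
\partial_tU^N=\Pi_N\mathcal F(U^N),\qquad U^N(0)=\Pi_NU_0.
\]
On the range of $\Pi_N$, all derivatives and velocity weights are bounded operators into $L^2\cap L^\infty$. So this is an ordinary differential equation in a Hilbert space, with a Lipschitz right-hand side on the ball
\begin{equation}\label{small}
\|U^N\|_{\cH^2}\le\delta.
\end{equation}
Here $\delta$ is a small constant, which in particular ensures $|\rho^N|\le\frac12$. The solution exists as long as it stays inside this ball. In this subsection we assume \eqref{small} and drop the index $N$.

Let $\theta=|k|(1+|k|^2)^{-1/2}\le\min\{1,|k|\}$ and $|\hat U|^2=|\hat f|^2+\gamma|\hat\rho|^2+|\hat u|^2$. Define
\[
E=|\hat U|^2+\kappa I,\qquad
I=\frac{\re\big(\hat b\cdot\overline{ik\hat a}+\hat u\cdot\overline{ik\hat\rho}\,\big)}{1+|k|^2},\qquad
D=|\hat W|^2+|k|^2|\hat u|^2+\theta^2|\hat U|^2.
\]

\begin{lem}\label{Lmode}
For a small fixed $\kappa>0$ we have $E\sim|\hat U|^2$ and, for almost every $k$,
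\begin{equation}\label{mode}
\partial_tE+cD\le C\big(|\hat G|^2+|\hat Q|^2\big)+C|\hat S|\Big(|\hat u|+\frac{|k||\hat\rho|}{1+|k|^2}\Big)+R,
\end{equation}
where $R=-2\gamma\re\big(ik\cdot\hat Q\,\overline{\hat\rho}\big)$.
\end{lem}

\begin{proof}
We may assume $|k|\le N$, and we omit the hats. The kinetic equation will be tested only with $f$, $e$ and $v_je$, so the projection $\Pi_N$ never appears.

Pair the three equations in \eqref{flux} with $f$, $\gamma\rho$ and $u$. The transport term and the acoustic terms are skew. The friction terms add up to
\[
-\re\langle W-G,Af-ue\rangle=-|W|^2+\re\langle G,W\rangle.
\]
Hence
\begin{equation}\label{basic}
\partial_t|U|^2+|W|^2+2\mu|k|^2|u|^2\le|G|^2+2|S||u|+R.
\end{equation}
Next, test the kinetic equation with $e$ and $v_je$. By \eqref{ladder} and \eqref{mom},
\[
\partial_ta+ik\cdot b=0,\qquad
\partial_tb_j+ik_ja=-\sum_lik_l\langle W_l,v_je\rangle-\langle W_j-G_j,e\rangle.
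\]
These equations and the last two in \eqref{flux} give
\begin{align*}
\partial_t\re\big(b\cdot\overline{ika}\big)+|k|^2|a|^2&\le|k|^2|b|^2+C|k||a|\big((1+|k|)|W|+|G|\big),\\
\partial_t\re\big(u\cdot\overline{ik\rho}\big)+\gamma|k|^2|\rho|^2&\le|k|^2|u|\big(|u|+|Q|\big)+|k||\rho|\big(\mu|k|^2|u|+|W|+|G|+|S|\big).
\end{align*}
Add them, divide by $1+|k|^2$, and use \eqref{gap} and Young's inequality:
\[
\partial_tI+c\,\theta^2|U|^2\le C\big(|W|^2+|k|^2|u|^2+|G|^2+|Q|^2\big)+\frac{|k||\rho||S|}{1+|k|^2}.
\]
Adding $\kappa$ times this to \eqref{basic} proves \eqref{mode} for small $\kappa$. Since $|I|\lesssim|U|^2$, we also have $E\sim|U|^2$.
\end{proof}

For $j=0,1,2$ put $\cE_j=\int w_jE\dd k$ and $\cD_j=\int w_jD\dd k$. Both are nonincreasing in $j$ up to constants. As $w_0\theta^2\sim w_1$ and $w_1\theta^2\sim w_2$, we have
\begin{equation}\label{ED}
\cE_j\sim[U]_j^2,\qquad [W]_j^2+[\nabla u]_j^2+\cE_{j+1}\lesssim\cD_j\quad(j=0,1).
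\end{equation}

\begin{lem}\label{Lenergy}
If $\delta$ is small enough, then
\begin{equation}\label{Ej}
\cE_j'+c\cD_j\le C\cD_0\cE_j\qquad(j=0,1),
\end{equation}
and consequently
\begin{equation}\label{E0}
\cE_0'+c\cD_0\le0.
\end{equation}
\end{lem}

\begin{proof}
The factor multiplying $|\hat S|$ in \eqref{mode} is at most $C|k|^{-1}\sqrt D$. Multiplying by $w_j$ and integrating, we get for $j=0,1,2$
\begin{equation}\label{int}
\cE_j'+c\cD_j\le C\big([G]_j^2+[Q]_j^2+\|S\|_{\dot H^{j-1}}^2+\|\nabla S\|^2\big)+R_j+R_2,
\end{equation}
where $R_l=\int|k|^{2l}R\dd k=-2\gamma\int\nabla^l\dv Q\cdot\nabla^l\rho\dd x$.

Now let $j\in\{0,1\}$. By Lemma \ref{LA1}(ii),
\[
[G]_j+[Q]_j\lesssim[U]_j\big([U]_1+[W]_1\big).
\]
By \eqref{S}, $S$ is a sum of products $\phi Y$ with
\begin{equation}\label{phiY}
\phi\in\Big\{u,\ \frac{P'(n)}n-\gamma,\ \frac{\mu\rho}n,\ \rho\Big\},\qquad
Y\in\{\nabla u,\ \nabla\rho,\ \Delta u,\ b-u,\ au\}.
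\end{equation}
Lemma \ref{LA1}(iii)--(iv), \eqref{mom} and \eqref{ED} show that $[\phi]_j^2\lesssim\cE_j$ and $\|Y\|_{H^1}^2\lesssim\cD_0$. Using Lemma \ref{LA1}(iii) once more, we obtain
\begin{equation}\label{sources}
[G]_j^2+[Q]_j^2+\|S\|_{\dot H^{j-1}}^2+\|\nabla S\|^2\lesssim\cD_0\cE_j.
\end{equation}
In particular, $|R_j|\lesssim\|\nabla^jQ\|\|\nabla^{j+1}\rho\|\lesssim(\cD_0\cE_j)^{1/2}\cD_j^{1/2}$.

Only $R_2$ needs a cancellation. By the Leibniz rule and Lemma \ref{LA1}(i),
\begin{equation}\label{comm}
\begin{aligned}
\|\nabla^2\dv(\rho u)-u\cdot\nabla\nabla^2\rho\|
&\lesssim\|\nabla u\|_{L^\infty}\|\nabla^2\rho\|+\|\nabla^2u\|_{L^6}\|\nabla\rho\|_{L^3}+\|\nabla^3u\|\|\rho\|_{L^\infty}\\
&\lesssim[\nabla u]_1[\rho]_1.
\end{aligned}
\end{equation}
Also $\int(u\cdot\nabla\nabla^2\rho)\cdot\nabla^2\rho\dd x=-\frac12\int|\nabla^2\rho|^2\dv u\dd x$. Therefore
\begin{equation}\label{R2}
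|R_2|\lesssim[\nabla u]_1[\rho]_1\|\nabla^2\rho\|\lesssim\cE_1^{1/2}\cD_1\lesssim\delta\cD_j.
\end{equation}
Inserting these bounds in \eqref{int} gives \eqref{Ej}. Since $\cE_0\lesssim\delta^2$, \eqref{E0} follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{S32}
Time intervals are omitted from the notation for function spaces, and ``loc'' refers to time.

\smallskip
\emph{Step 1. Existence.}
As long as \eqref{small} holds, \eqref{ED} and \eqref{E0} give
\begin{equation}\label{unif}
\sup_t\|U^N\|_{\cH^2}^2+\int\big(\|W^N\|_{H^2}^2+\|\nabla u^N\|_{H^2}^2\big)\dd t\le C\|U_0\|_{\cH^2}^2.
\end{equation}
Choose $\varepsilon_0$ so that the right-hand side is at most $\delta^2/4$. Then $U^N$ is global and \eqref{unif} holds on $[0,\infty)$. The equations bound $\partial_t(\rho^N,u^N)$ in $L^\infty(L^2)$. Along a subsequence, $U^N\to U$ weakly-$*$ in $L^\infty(\cH^2)$ and, by the Arzel\`a--Ascoli theorem, $(\rho^N,u^N)\to(\rho,u)$ locally uniformly on $[0,\infty)\times\R^3$.

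Test the kinetic equation with $\psi v^\beta e$ and the fluid equations with $\psi$, where $\psi\in C_c^\infty([0,\infty)\times\R^3)$. After the integration in $v$, all terms of $\mathcal F(U^N)$ are bounded in $L^\infty(L^2)$, so the projection disappears in the limit. Each term of \eqref{sys} is a continuous function of $(\rho,u)$ times a linear expression in $U$, and hence converges. The limit inherits \eqref{unif}; in particular $\partial^\alpha f\in L^2_{\rm loc}(V)$ for $|\alpha|\le2$. By density of the Hermite functions, $U$ solves \eqref{sys}.

Lemma \ref{LA1} gives $W-G\in L^2_{\rm loc}(H^2)$ and $S\in L^2_{\rm loc}(H^1)$. Lemma \ref{LA2}(i), applied to $\partial^\alpha f$, then shows that $f\in C(L^2_v(H^2_x))$. We have $u\in L^2_{\rm loc}(H^3)$ and $\partial_tu\in L^2_{\rm loc}(H^1)$, so $u\in C(H^2)$ by the Lions--Magenes lemma. As in \eqref{comm}, $(\partial_t+u\cdot\nabla)\partial^\alpha\rho\in L^2_{\rm loc}(L^2)$ for $|\alpha|\le2$, so $\rho\in C(H^2)$ by Lemma \ref{LA2}(ii).

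\smallskip
\emph{Step 2. Velocity derivatives.}
The kinetic equation reads $\cT f=nu\cdot ve$, where
\[
\cT g=\partial_tg+v\cdot\nabla g+nA^*\cdot(Ag-ug).
\]
If $g\in L^2_{\rm loc}(V)$ and $\cT g\in L^2_{\rm loc}(V')$, then Lemma \ref{LA2}(i) and Young's inequality give $g\in C(L^2)$ and
\begin{equation}\label{kin}
\ddt\|g\|^2+c\|g\|_\nu^2\le C\|g\|^2+C\|\cT g\|_{V'}^2.
\end{equation}
This uses only that $n$, $1/n$ and $u$ are bounded.

Let $\Lambda=-\Delta_v(1-\epsilon\Delta_v)^{-1}$, the Fourier multiplier in $v$ with symbol $m(\eta)=|\eta|^2/(1+\epsilon|\eta|^2)$. For each $\epsilon>0$ it is bounded on $V$. Uniformly in $\epsilon$, we have $m\le|\eta|^2$, $|\nabla_\eta m|\le2|\eta|$ and $|\nabla_\eta^2m|\le C$. So the commutators $\Lambda_j=\Lambda v_j-v_j\Lambda$ and $\Lambda_{jj}=\Lambda_jv_j-v_j\Lambda_j$ satisfy $\|\Lambda_jg\|\le2\|\nabla_vg\|$ and $\|\Lambda_{jj}g\|\le C\|g\|$. Since $n$ and $u$ do not depend on $v$,
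\[
\cT\Lambda f=nu\cdot\Lambda(ve)-\sum_j\Big(\Lambda_j\partial_{x_j}f+\frac n2(v_j-u_j)\Lambda_jf+\frac n4\Lambda_{jj}f\Big).
\]
Multiplication by $v_j$ maps $L^2$ into $V'$, and therefore
\[
\|\cT\Lambda f\|_{V'}\lesssim\|u\|+\|f\|_\nu+\|\nabla f\|_\nu\lesssim\|U\|_{\cH^2}+\|W\|_{H^2}.
\]
Moreover, $m\le|\eta|^2$ implies $\|\Lambda f\|^2\le\|f\|_\nu\|\Lambda f\|_\nu$. Hence \eqref{kin} yields
\begin{equation}\label{vel}
\ddt\|\Lambda f\|^2+c\|\Lambda f\|_\nu^2\le C\big(\|U\|_{\cH^2}^2+\|W\|_{H^2}^2\big).
\end{equation}
By Gronwall's inequality and \eqref{unif}, $\|\Lambda f(t)\|^2\le\|\Delta_vf_0\|^2+C\|U_0\|_{\cH^2}^2$.

Let $\epsilon\to0$. Then $\Delta_vf$ obeys the same bound, $\Delta_vf\in L^2_{\rm loc}(V)$, and $\cT\Delta_vf\in L^2_{\rm loc}(V')$. Thus $\Delta_vf\in C(L^2)$. By Plancherel's theorem in $(x,v)$,
\[
\|f\|_{H^2_{x,v}}\sim\|f\|_{L^2_v(H^2_x)}+\|\Delta_vf\|.
\]
This proves $f\in C(H^2_{x,v})$ and \eqref{bound}.

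\smallskip
\emph{Step 3. Positivity.}
Let $h=\min\{e+f,0\}$. Pointwise, $h^2\le f^2$ and $Ah=\mathbf 1_{\{e+f<0\}}Af$, so $h\in L^2_{\rm loc}(V)$. Since $v\cdot\nabla f\in L^2_{\rm loc}(L^2)$, we have $\partial_tf\in L^2_{\rm loc}(V')$. Mollifying $f$ in time shows that the pairing of $\partial_tf$ with $h$ equals $\frac12\ddt\|h\|^2$. Testing $\cT(e+f)=0$ with $h$ now gives
\[
\frac12\ddt\|h\|^2+\int n|Ah|^2\dd x=\int nu\cdot\langle h,Ah\rangle\dd x.
\]
Hence $\ddt\|h\|^2\le C\|h\|^2$. As $h(0)=0$, we conclude that $F=e(e+f)\ge0$.

\smallskip
\emph{Step 4. Uniqueness.}
Let $\tilde U$ be any strong solution on $[0,T]$ with the same data. In this step, constants may depend on $T$, $U$ and $\tilde U$. The functions $\tilde n$, $1/\tilde n$ and $\tilde u$ are bounded. Test the equation for $\tilde f$ with $\chi^2\tilde f$, where $0\le\chi(v)\le1$ is a cutoff. The term $-\frac14\tilde n|v|^2\tilde f$ has the good sign, and the other terms on the right contribute at most $C+C\|v\chi\tilde f\|$. Letting $\chi\uparrow1$ shows that $\tilde f\in L^2(0,T;V)$.

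The difference $(g,\sigma,z)=\tilde U-U$ satisfies
\begin{gather*}
\tilde\cT g=A^*\cdot\big((\sigma u+\tilde nz)(e+f)-\sigma Af\big),\qquad
\partial_t\sigma+\dv(\sigma u+\tilde nz)=0,\\
\tilde n(\partial_tz+\tilde u\cdot\nabla z)-\mu\Delta z=-\nabla\big(P(\tilde n)-P(n)\big)+\frac\sigma n\big(\nabla P(n)-\mu\Delta u\big)+\tilde nB,
\end{gather*}
where $\tilde\cT$ is $\cT$ with coefficients $\tilde n,\tilde u$, and $B=\langle g,ve\rangle-z-\tilde az-\langle g,e\rangle u-z\cdot\nabla u$. Put
\[
y=\|g\|^2+\|\sigma\|^2+\int\tilde n|z|^2\dd x,\qquad \omega=1+\|\nabla u\|_{H^2}+\|Af\|_{H^2}\in L^2(0,T).
\]
The norms of $\nabla u$ and $Af$ in $L^\infty$, and of $\nabla\tilde n$ and $\nabla P(n)-\mu\Delta u$ in $L^3$, are at most $C\omega$. Apply \eqref{kin} to $g$, and test the other two equations with $\sigma$ and $z$. Using $\|z\|_{L^6}\lesssim\|z\|_{H^1}$, we find
\[
y'+2\mu\|\nabla z\|^2\le C\omega^2y+C\omega\sqrt y\,\|\nabla z\|.
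\]
Thus $y'\le C\omega^2y$, and $y\equiv0$. Theorem \ref{T1} is proved. \hfill$\square$

\section{Time-decay rates of strong solutions}\label{S4}

In this section and the next we again work with $U^N$, and all bounds are uniform in $N$. They pass to $U$ for almost every $t$ by weak lower semicontinuity, and then for every $t$ by continuity. We may assume $0<\cE_0\le1$, since $U^N\equiv0$ if $\cE_0$ vanishes at some time.

By H\"older's inequality and \eqref{phiY},
\[
\|G\|_{L^1}^2+\|Q\|_{L^1}^2\lesssim\cE_0^2+\cE_0\cD_0,\qquad \|S\|_{L^1}^2\lesssim\cE_0\cD_0.
\]
For $|k|\le1$ we have $|R|\lesssim|\hat Q|\sqrt D$, so \eqref{mode} implies
\begin{equation}\label{low}
\partial_tE\lesssim\cE_0^2+\cE_0\cD_0+(\cE_0\cD_0E)^{1/2},\qquad E(0,k)\lesssim\|U_0\|_{\cZ_1}^2.
\end{equation}
Fix $T>0$ and set
\[
K=\cE_0(0)+\sup_{0\le t\le T}\ \operatorname*{ess\,sup}_{|k|\le1}E(t,k).
\]
This is finite by \eqref{low}, and $\cE_0\le K$ by \eqref{E0}.

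Let $0<r\le1$. Since $\theta^2\ge r^2/2$ for $|k|\ge r$, splitting the integral that defines $\cE_0$ at $|k|=r$ gives
\[
\cE_0\le C_1\big(Kr^3+r^{-2}\cD_0\big)\qquad\text{on }[0,T],
\]
with $C_1\ge1$. The choice $r^3=\cE_0/(2C_1K)$ yields the Nash inequality
\begin{equation}\label{nash}
\cE_0^{5/3}\lesssim K^{2/3}\cD_0.
\end{equation}
Insert \eqref{nash} in the first and third terms of \eqref{low}. Using $\cE_0\le\min\{1,K\}$ and then \eqref{E0}, we get
\[
\partial_tE\lesssim\big(K^{2/3}\cE_0^{2/3}+\cE_0^{4/3}+K^{5/6}\big)\cE_0^{-1/3}\cD_0
\lesssim K^{5/6}\cE_0^{-1/3}\cD_0\lesssim-K^{5/6}\big(\cE_0^{2/3}\big)'.
\]
Integration in time gives $K\lesssim K_0+K^{5/6}\cE_0(0)^{2/3}$. The power of $K$ on the right is less than one, so
\[
K\lesssim K_0+\cE_0(0)^4\lesssim K_0,
\]
uniformly in $T$. Finally, \eqref{E0} and \eqref{nash} give $(\cE_0^{-2/3})'\ge cK^{-2/3}$, and $\cE_0(0)\le K$. Therefore
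\begin{equation}\label{dec0}
\cE_0(t)+\int_t^\infty\cD_0\dd s\lesssim K_0(1+t)^{-3/2},
\end{equation}
where the integral is bounded by \eqref{E0}. This proves \eqref{d0}.

\section{Time-decay rates of the derivatives}\label{S5}

\subsection{Proof of Theorem \ref{T2}}
Since $\int_0^\infty\cD_0\dd t\lesssim1$, Gronwall's inequality and \eqref{Ej} with $j=1$ give
\[
\cE_1(t)+\int_s^t\cD_1\dd\tau\lesssim\cE_1(s),\qquad 0\le s\le t.
\]
Average over $s\in[t/2,t]$ and use $\cE_1\lesssim\cD_0$. By \eqref{dec0}, for $t\ge1$,
\[
\cE_1(t)\lesssim\frac1t\int_{t/2}^t\cD_0\dd s\lesssim K_0t^{-5/2}.
\]
As $\cE_1\lesssim\cE_0\lesssim K_0$ for $t\le1$, it follows that
\begin{equation}\label{dec1}
\cE_1(t)+\int_t^\infty\cD_1\dd s\lesssim K_0(1+t)^{-5/2}.
\end{equation}
This proves \eqref{d1}.

Let $\lambda=\frac32-\frac3p$. The Gagliardo--Nirenberg inequality in $x$ and H\"older's inequality in $v$ give $\|U\|_{\cZ_p}\lesssim\|U\|^{1-\lambda}\|\nabla U\|^\lambda$ for $2\le p\le6$, and $\|U\|_{\cZ_p}\lesssim\|\nabla U\|_{\cH^1}$ for $6\le p\le\infty$. So \eqref{dp} follows from \eqref{d0} and \eqref{d1}. \hfill$\square$

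\subsection{Proof of Theorem \ref{T3}}
Take $j=2$ in \eqref{int}. Bound the sources by \eqref{sources} with $j=1$, and $R_2$ by \eqref{R2}. This gives
\[
\cE_2'\lesssim\cD_0\cE_1+\cE_1^{1/2}\cD_1.
\]
For $t\ge1$, \eqref{dec0} and \eqref{dec1} show that the integral of the right-hand side over $[t/2,t]$ is at most $C_*t^{-15/4}$. Integrate from $s$ to $t$, average over $s\in[t/2,t]$, and use $\cE_2\lesssim\cD_1$:
\[
\cE_2(t)\le\frac Ct\int_{t/2}^t\cD_1\dd s+C_*t^{-15/4}\le C_*t^{-7/2}.
\]
The $\cZ_p$ estimate follows from $\|U\|_{\cZ_p}\lesssim\|U\|^{1-\lambda/2}\|\nabla^2U\|^{\lambda/2}$, which holds for $2\le p\le\infty$. \hfill$\square$

\section{The periodic domain case}\label{S6}

The same argument recovers the periodic result of \cite{LNWu}.

\begin{thm}
Let $x\in\mathbb T^3=\R^3/2\pi\mathbb Z^3$. Assume the hypotheses of Theorem \ref{T1}, and suppose that
\begin{equation}\label{means}
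\int_{\mathbb T^3}a\dd x=\int_{\mathbb T^3}\rho\dd x=0,\qquad \int_{\mathbb T^3}(b+nu)\dd x=0
\end{equation}
at $t=0$. Then the conclusions of Theorem \ref{T1} hold, and for some $\zeta>0$,
\[
\|f(t)\|_{H^2_{x,v}}+\|(\rho,u)(t)\|_{H^2}\le C\exp(-\zeta t)\big(\|f_0\|_{H^2_{x,v}}+\|(\rho_0,u_0)\|_{H^2}\big).
\]
\end{thm}

\begin{proof}
Replace integrals in $k$ by sums over $\mathbb Z^3$. Add to $\Pi_Nu_0$ the constant vector, tending to zero as $N\to\infty$, for which the approximate data satisfy \eqref{means}. These identities persist for $U^N$. Indeed, they are obtained by testing the equations with $e$, $v_je$, $1$, $n^N$ and $u^N$, all of which are fixed by $\Pi_N$.

Lemma \ref{Lmode} is unchanged, and $E\lesssim D$ for $k\ne0$. At $k=0$, \eqref{means} and \eqref{mom} give $\hat a=\hat\rho=0$ and $2\hat u=-\langle\hat W,e\rangle-\hat Q$. So $E\lesssim D+\cE_0^2$ there, by \eqref{gap}. For small $\delta$ we obtain
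\[
\cE_0+\|W\|_{H^2}^2+\|u\|_{H^3}^2\lesssim\cD_0.
\]
The product estimates in Lemma \ref{Lenergy}, now with inhomogeneous norms, give
\[
\|G\|_{H^2}^2+\|Q\|_{H^2}^2+\|S\|_{H^1}^2\lesssim\cE_0\cD_0,\qquad |R_0|+|R_2|\lesssim\cE_0^{1/2}\cD_0.
\]
The term containing $\hat S$ in \eqref{mode}, summed against $w_0$, is at most $C\|S\|_{H^1}(\|u\|_{H^3}+\|\rho\|_{H^2})$. Hence \eqref{E0} holds. Since $\cE_0\lesssim\cD_0$, the estimate \eqref{unif} holds with a weight $\exp(2\zeta t)$ in both terms on the left, for small $\zeta>0$. Subsection \ref{S32} now applies without change, and \eqref{vel} gives the exponential decay of $\Delta_vf$.
\end{proof}

\appendix
\section{Some useful lemmas}

\begin{lem}\label{LA1}
Let $j\in\{0,1\}$, $g,h\in H^2(\R^3)$ and $Y\in H^1(\R^3)$. In {\rm(i)} and {\rm(ii)}, one of the functions may take values in $L^2_v$.
\begin{enumerate}
\item[\rm(i)] $\|g\|_{L^\infty}+\|\nabla g\|_{L^r}\lesssim[g]_1$ for $2\le r\le6$.
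\item[\rm(ii)] $[gh]_j\lesssim[g]_j[h]_1$.
\item[\rm(iii)] $\|gY\|_{\dot H^{j-1}}+\|\nabla(gY)\|\lesssim[g]_j\|Y\|_{H^1}$.
\item[\rm(iv)] If $q\in C^2([-\frac12,\frac12])$, $q(0)=0$, $|g|\le\frac12$ and $[g]_1\le1$, then $[q(g)]_j\le C_q[g]_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $w_1^{-1}\in L^1(\R^3)$, we have $\|\hat g\|_{L^1}\lesssim[g]_1$. Together with $H^1\subset L^r$, this gives (i). The Leibniz rule and (i) give $\|gh\|\lesssim\|g\|[h]_1$ and $[gh]_1\lesssim[g]_1[h]_1$, where the product $\nabla g\,\nabla h$ is estimated in $L^4\times L^4$. This proves (ii). For (iii), use
\[
\|gY\|_{\dot H^{-1}}\lesssim\|gY\|_{L^{6/5}}\le\|g\|\|Y\|_{L^3},\qquad
\|gY\|_{H^1}\lesssim\|g\|_{L^\infty}\|Y\|_{H^1}+\|\nabla g\|_{L^3}\|Y\|_{L^6}.
\]
For (iv), use the chain rule and $\|\nabla g\|_{L^4}^2\lesssim[g]_1^2\le[g]_1$.
\end{proof}

We recall two classical facts. The \emph{Lions--Magenes lemma} \cite[Ch.~III, Lemma 1.2]{Tem} concerns a Hilbert triple $X\subset H\subset X'$. If $g\in L^2(0,T;X)$ and $\partial_tg\in L^2(0,T;X')$, then $g\in C([0,T];H)$ and $\ddt\|g\|_H^2=2(\partial_tg,g)$, where $(\cdot,\cdot)$ is the duality pairing. \emph{Friedrichs' commutator lemma} (cf.\ \cite[Lemma II.1]{DiL}) concerns mollification in $x$, which we denote by a subscript $\epsilon$. If $u\in L^1(0,T;W^{1,\infty})$ and $g\in L^\infty(0,T;L^2)$, then $(u\cdot\nabla g)_\epsilon-u\cdot\nabla g_\epsilon\to0$ in $L^1(0,T;L^2)$.

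Both parts of the next lemma are well known; see \cite{Deg} for the first.

\begin{lem}\label{LA2}
\begin{enumerate}
\item[\rm(i)] If $g\in L^2(0,T;V)$ and $h=(\partial_t+v\cdot\nabla)g\in L^2(0,T;V')$, then $g\in C([0,T];L^2)$ and $\ddt\|g\|^2=2(h,g)$.
\item[\rm(ii)] If $u\in L^1(0,T;W^{1,\infty})$, $g\in L^\infty(0,T;L^2)$ and $h=(\partial_t+u\cdot\nabla)g\in L^1(0,T;L^2)$, then $g\in C([0,T];L^2)$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), $v\cdot\nabla g_\epsilon\in L^2(0,T;L^2)$. So the Lions--Magenes lemma proves the claim for $g_\epsilon$ and for $d=g_\epsilon-g_{\epsilon'}$. In particular, $\ddt\|d\|^2=2(h_\epsilon-h_{\epsilon'},d)$.

In case (ii), $g_\epsilon\in W^{1,1}(0,T;L^2)$, and $r_\epsilon=(\partial_t+u\cdot\nabla)g_\epsilon\to h$ in $L^1(0,T;L^2)$ by Friedrichs' lemma. Here $\ddt\|d\|^2=\int d^2\dv u\dd x+2(r_\epsilon-r_{\epsilon'},d)$.

In both cases $\|d\|^2\to0$ in $W^{1,1}(0,T)$ as $\epsilon,\epsilon'\to0$, and hence uniformly. Thus $g_\epsilon$ converges in $C([0,T];L^2)$, and the identity in (i) passes to the limit.
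\end{proof}

\end{document}
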